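\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand\jobs{\mathcal J}
\newcommand\machines{\mathcal M}
\newcommand\OPT{\mathrm{OPT}}
\newcommand\val{\mathrm{val}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Tight Approximation Bounds for Scheduling with Bag Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In makespan minimization with bag constraints, the jobs are partitioned into $b$ bags and no machine may
receive two jobs of the same bag. We determine the approximability of this problem on unrelated machines.
For every fixed $b$, it is NP-hard to beat the simple $b$-approximation.
For unbounded $b$, we raise the lower bound from $(\log n)^{1/4-\epsilon}$ to the optimal order
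$\log n/\log\log n$, assuming $\mathrm{NP}\not\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$.
Both bounds hold for restricted assignment with at most three machines per job, whereas with two
machines per job the threshold is exactly $2$.
For restricted assignment in which all jobs of a bag have the same machines, a local search improves
the approximation ratio from $8$ to $2$.
\end{abstract}

\section{Introduction}
We study \textsc{Scheduling with Bag Constraints}. The input consists of machines $\machines$ and
jobs $\jobs$, and the jobs are partitioned into $b$ sets called \emph{bags}. Job $j$ takes time $p_{ij}$ on
machine $i$. A schedule is a map $\sigma:\jobs\to\machines$ that sends the jobs of each bag to distinct
machines, and we seek one that minimizes the makespan $\max_i\sum_{j:\sigma(j)=i}p_{ij}$.
Such constraints arise when the replicas of a task have to be kept apart so that the task survives the
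failure of a machine. We write $n=|\jobs|+|\machines|$.

Without bags, Lenstra, Shmoys, and Tardos~\cite{LST} gave a $2$-approximation and proved that ratios below
$3/2$ are NP-hard. Azar, Panigrahi, and Vardi~\cite{APV} recently showed that $2$ is optimal in polynomial
time under a weak form of the Exponential Time Hypothesis. More is possible for
\textsc{Restricted Assignment}, where $p_{ij}\in\{p_j,\infty\}$. Following Svensson~\cite{Svensson},
Jansen and Rohwedder~\cite{JR} obtained the ratio $11/6+\epsilon$ in quasi-polynomial time.
If in addition every job has at most two possible machines, the problem is called
\textsc{Graph Balancing} and has a polynomial time $7/4$-approximation~\cite{EKS}.

Bags do little harm on identical machines, where approximation schemes exist~\cite{DW,GJK}.
Beyond that, the known bounds are far apart. On unrelated machines, randomized rounding gives the ratio
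$O(\log n/\log\log n)$. Das and Wiese~\cite{DW} excluded the ratio $(\log n)^{1/4-\epsilon}$, even for
\textsc{Restricted Assignment}, unless NP has zero-error quasi-polynomial time algorithms. They also gave an
$8$-approximation for the case of \textsc{Restricted Assignment} in which all jobs of a bag can run on the same set
of machines. We refer to this case as \emph{uniform bags}.
Page and Solis-Oba~\cite{PS} studied the dependence on $b$. They gave a $b$-approximation for unrelated
machines and a $b/2$-approximation for \textsc{Graph Balancing} with $b\ge 2$ bags. Their lower bound is $3/2$,
for \textsc{Restricted Assignment} with two bags and for \textsc{Graph Balancing} with three.

We first review the two general upper bounds and observe that the ratio $2$ is attainable when every
job has at most two machines. Next we treat uniform bags, for which we find a schedule whose makespan exceeds
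the optimum by less than the largest processing time. In particular, this is a $2$-approximation.
The last section contains our main results, which are the following lower bounds.
\begin{itemize}
\item For every fixed $b\ge2$ it is NP-hard to distinguish makespan at most $1$ from makespan at least $b$
  (Theorem~\ref{th:fixed}). The $b$-approximation is therefore optimal.
\item There is no $o(\log n/\log\log n)$-approximation in polynomial time, unless
  $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$ (Theorem~\ref{th:log}).
  Randomized rounding is therefore optimal up to a constant factor.
\item For \textsc{Graph Balancing} with bags every constant ratio below $2$ is NP-hard
  (Theorem~\ref{th:graph}).
\end{itemize}
The first two bounds hold for \textsc{Restricted Assignment} with at most three machines per job.
Allowing a third machine thus changes the best ratio from $2$ to $\Theta(\log n/\log\log n)$.
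We do not determine the threshold for uniform bags. This case contains
\textsc{Restricted Assignment} without bags, because every job can form a bag of its own.

\paragraph*{Comparison to related work}
Das and Wiese~\cite{DW} already use bags to let one decision put load on many machines, which relates the problem
to vector scheduling~\cite{CK}. Our chains of jobs serve the same purpose. A machine can belong to only one of our chains per bag.
To get a gap of $b$ from $b$ bags, we therefore need instances in which either all bags can avoid each other or
all of them must meet on some machine.
We obtain them from the difference between full agreement and pairwise disagreement of several provers, an idea
from Feige's work on set cover~\cite{Feige}. Each bag plays the part of one prover.
A lower bound of order $\log n/\log\log n$ is also known for congestion minimization in directed graphs, by a
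randomized reduction of Chuzhoy et al.~\cite{CGKT}. We do not use that result, and our reduction is deterministic.

The algorithm for uniform bags is a push--relabel method in the sense of Goldberg and Tarjan~\cite{GT}.
Gairing et al.~\cite{GLMM} applied this method to \textsc{Restricted Assignment} without bags.
As in their work and in the layered local search of~\cite[Section~2]{JR}, a search that gets stuck exhibits machines
that must carry too much load. With bags, a job cannot simply be moved, because its target may hold a
job of the same bag. We exchange the two jobs instead and show that the distance labels remain valid.

\paragraph*{Notation}
Let $m=|\machines|$. Finite processing times, also called sizes, are non-negative integers, and
$\Gamma(j)$ is the set of machines on which $j$ has finite size. A schedule must satisfy
$\sigma(j)\in\Gamma(j)$. Its existence can be tested with one bipartite matching per bag, and we assume that
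a schedule exists. The load of a machine is the total size of its jobs, and $\OPT$ is the optimal makespan.
We write $\log$ for the binary logarithm and $[q]$ for $\{1,\dotsc,q\}$.

\paragraph*{Assignment LP}
For $\tau\ge0$, the following system has a variable $x_{ij}\ge0$ for every pair with $p_{ij}\le\tau$. All sums
range over such pairs.
\begin{align}
  \sum_{i} x_{ij} &= 1 && \text{for all jobs } j, \label{eq:job}\\
  \sum_{j\in B} x_{ij} &\le 1 && \text{for all machines } i \text{ and bags } B, \label{eq:bag}\\
  \sum_{j} p_{ij}x_{ij} &\le \tau && \text{for all machines } i. \label{eq:load}
\end{align}
Binary search finds the smallest integer $\tau^*\ge0$ for which the system is feasible, and $\tau^*\le\OPT$.
On the variables of a single bag $B$, constraints \eqref{eq:job} and \eqref{eq:bag} describe a face of a
bipartite matching polytope. Its vertices are the matchings of all jobs of $B$ to machines that use only pairs
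with $p_{ij}\le\tau$.

\section{Simple algorithms}
In this section the machines are unrelated and $x$ is a solution of the LP for $\tau^*$.
The first two algorithms are known. We include them because our lower bounds are measured against them.

\paragraph*{Few bags}
Choose for every bag an arbitrary vertex of its matching polytope. Each machine receives at most $b$ jobs,
each of size at most $\tau^*$. This gives the ratio $b$ of~\cite{PS}. It also solves the case $\tau^*=0$, so from
now on let $\tau^*>0$.

\paragraph*{Many bags}
We derandomize independent rounding of the bags with a pessimistic estimator~\cite{Raghavan}.
Let $\lambda=2+\lceil\log m\rceil$ and define
\begin{equation*}
  y_{iB}=\frac1{\tau^*}\sum_{j\in B}p_{ij}x_{ij}\in[0,1],
  \qquad
  \Psi(x)=\sum_{i\in\machines}\prod_B\bigl(1+(\lambda-1)y_{iB}\bigr).
\end{equation*}
By \eqref{eq:load} we have $\Psi(x)\le me^{\lambda-1}$. The function $\Psi$ is affine in the variables of any one
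bag. We can therefore make the bags integral one after the other, each by a minimum cost matching,
without increasing $\Psi$. Since $\lambda^y\le1+(\lambda-1)y$ for $y\in[0,1]$, the final load $L$ of any machine
satisfies $\lambda^{L/\tau^*}\le me^{\lambda-1}$. Hence $L=O(\log m/\log\log m)\cdot\tau^*$.

\paragraph*{Two machines per job}
Suppose that $|\Gamma(j)|\le2$ for all $j$, and let $\sigma_0$ be an arbitrary schedule.
If $x_{ij}>1/2$ for some $i$, set $\sigma(j)=i$. Otherwise $x_{ij}=1/2$ for both machines in $\Gamma(j)$, and we set
$\sigma(j)=\sigma_0(j)$. In either case $x_{\sigma(j)j}\ge1/2$, so every load is at most $2\tau^*$.
If two jobs of one bag were sent to the same machine, then by \eqref{eq:bag} both of their variables on this machine would be
exactly $1/2$. Both jobs would then be placed as in $\sigma_0$, which is impossible because $\sigma_0$ is a schedule.

\begin{theorem}\label{th:simple}
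  \textsc{Scheduling with Bag Constraints} on unrelated machines can be approximated in deterministic polynomial
  time within $\min\{b,\,O(\log n/\log\log n)\}$, and within $2$ if every job has at most two machines.
\end{theorem}

\section{Local search for uniform bags}
Now every job $j$ has a size $p_j$, and every bag $B$ has a set $\Gamma(B)$ such that $\Gamma(j)=\Gamma(B)$ for
all $j\in B$. Let $p_{\max}$ be the largest size, which we may assume to be positive.
We add jobs of size $0$ until $|B|=|\Gamma(B)|$ for every bag. This does not change the optimum. Afterwards, every schedule
places exactly one job of $B$ on every machine $i\in\Gamma(B)$. For the current schedule we denote the size of
this job by $s_B(i)$.

\subsection{Algorithm}
The algorithm receives an integer $\tau\ge0$. A machine is \emph{overloaded} if its load is at least
$\tau+p_{\max}$. Every machine $i$ has an integer label $d(i)$. An overloaded machine tries to exchange one of its
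jobs for a smaller job of the same bag, held by a machine whose label is lower by one. The other machine may become
overloaded as a result. If no such exchange exists, the label of the overloaded machine is raised
(see Algorithm~\ref{alg:search}).

\begin{algorithm}
\caption{Local search for uniform bags}
\label{alg:search}
\begin{algorithmic}
\STATE{take any schedule and set $d(i)\gets0$ for all $i\in\machines$}
\WHILE{there is an overloaded machine $i$}
  \IF{there are $B$ and $i'$ with $i,i'\in\Gamma(B)$, $d(i')=d(i)-1$, and $s_B(i')<s_B(i)$}
    \STATE{exchange the jobs of $B$ on $i$ and $i'$}
  \ELSE
    \STATE{$d(i)\gets d(i)+1$}
    \IF{$d(i)=m$}
      \RETURN ``fail''
    \ENDIF
  \ENDIF
\ENDWHILE
\RETURN the current schedule
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
\begin{lemma}\label{lem:invariants}
  The following statements hold at all times.
  \begin{enumerate}
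    \item If $d(h)>0$, then the load of $h$ is at least $\tau$.
    \item If $h,h'\in\Gamma(B)$ and $d(h)\ge d(h')+2$, then $s_B(h)\le s_B(h')$.
  \end{enumerate}
\end{lemma}
\begin{proof}
Both are true when all labels are $0$. A machine has its label raised, or loses load, only while it is overloaded,
and it loses at most $p_{\max}$ in one exchange. This proves the first statement.

For the second statement, suppose first that $d(i)$ is raised from $k$ to $k+1$. The only new requirements are
$s_B(i)\le s_B(i')$ for the machines $i'$ with label $k-1$. They hold because no exchange was available.

Now suppose that $i$ and $i'$ exchange their jobs of $B$, where $d(i)=k$ and $d(i')=k-1$. Let $\alpha=s_B(i)$ and
$\beta=s_B(i')$ be the sizes before the exchange. The value $s_B(i)$ drops to $\beta$, the value $s_B(i')$ rises to
$\alpha$, and nothing else changes. A violation would therefore have $h'=i$ or $h=i'$.
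If $h'=i$, then $d(h)\ge k+2\ge d(i')+2$, so $s_B(h)\le\beta$ held before the exchange.
If $h=i'$, then $d(h')\le k-3\le d(i)-2$, so $\alpha\le s_B(h')$ held before the exchange.
In both cases the other machine is neither $i$ nor $i'$, and the required inequality holds afterwards.
\end{proof}

\begin{lemma}\label{lem:fail}
  If the algorithm fails, then $\OPT>\tau$.
\end{lemma}
\begin{proof}
Let $i$ be the machine with label $m$. There are only $m-1$ other machines, so some
$k\in\{0,\dotsc,m-1\}$ is not the label of any machine. Let $S=\{h: d(h)>k\}$.
By Lemma~\ref{lem:invariants}, every machine in $S$ has load at least $\tau$. The machine $i\in S$ is overloaded, and thus
the total load on $S$ exceeds $\tau|S|$.

For $h\in S$ and $h'\notin S$ we have $d(h)\ge d(h')+2$. By the second part of Lemma~\ref{lem:invariants},
no job of a bag $B$ on $S$ is larger than a job of $B$ outside $S$. Every schedule places exactly
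$|\Gamma(B)\cap S|$ jobs of $B$ on $S$. The current schedule therefore minimizes the total load on $S$, and
every schedule has a machine of load greater than $\tau$.
\end{proof}

\begin{lemma}\label{lem:time}
  The algorithm stops after $O(bm^3)$ iterations.
\end{lemma}
\begin{proof}
Labels are raised at most $m^2$ times. Number the jobs of each bag $B$ from $1$ to $|B|\le m$ in a fixed order of
non-decreasing size, and let $\rho_B(i)$ be the number of the job of $B$ that is currently on $i$. Consider
\begin{equation*}
  \Phi=\sum_B\sum_{i\in\Gamma(B)} d(i)\rho_B(i).
\end{equation*}
This quantity starts at $0$ and is never negative. Raising a label increases it by at most $bm$.
In an exchange, the job with the higher number moves down by one label and the other job moves up by one,
so $\Phi$ decreases by at least $1$. Hence there are at most $bm^3$ exchanges.
\end{proof}

The algorithm succeeds for $\tau=\sum_jp_j$. By binary search we find an integer $\tau$ for which it succeeds and
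such that either $\tau=0$ or it fails for $\tau-1$. Since $\OPT$ is an integer, Lemma~\ref{lem:fail} gives
$\tau\le\OPT$. The schedule returned for $\tau$ has no overloaded machine.

\begin{theorem}\label{th:uniform}
  For \textsc{Restricted Assignment} with uniform bags, a schedule of makespan less than
  $\OPT+p_{\max}\le2\,\OPT$ can be found in polynomial time.
\end{theorem}

\section{Tight lower bounds}
All three lower bounds pass through one intermediate problem. We first translate this problem into scheduling and
then construct hard instances of it.

\subsection{Reduction}
\begin{definition}[Selection instance]
  A selection instance has a set $V$ of variables, partitioned into classes $V_1,\dotsc,V_b$, a domain $[q]$ with $q\ge2$,
  and a list of tests. A \emph{literal} is a pair $(v,a)\in V\times[q]$, and it belongs to the class of $v$.
  A \emph{test} $r$ is a set of literals, at most one from each class, and has a positive integer weight $w_r$.
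  Its load under an assignment $f:V\to[q]$ is
  \begin{equation*}
    w_r\cdot|\{(v,a)\in r: f(v)=a\}|.
  \end{equation*}
  The value $\val$ of the instance is the smallest $L\ge0$ such that, under some assignment, every test has load at most $L$.
\end{definition}

From a selection instance we build an instance of \textsc{Restricted Assignment} with $b$ bags.
Every test $r$ becomes a machine, which we also call $r$. All other machines are \emph{private}.
Every job created for a variable in $V_k$, or for one of its literals, goes into the $k$-th bag.

\paragraph*{Chains}
Consider a literal $(v,a)$, and let $r_1,\dotsc,r_s$ be the tests that contain it.
Create new private machines $h_0,\dotsc,h_s$. For each $\ell\in[s]$ create
\begin{itemize}
  \item a job $u_\ell$ of size $w_{r_\ell}$ with $\Gamma(u_\ell)=\{h_{\ell-1},r_\ell\}$, and
  \item a job $z_\ell$ of size $0$ with $\Gamma(z_\ell)=\{r_\ell,h_\ell\}$.
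\end{itemize}
These jobs form the \emph{chain} of $(v,a)$. We call $h_0$ its \emph{entrance} and denote it by $h(v,a)$.
The chain is \emph{at rest} if $u_\ell$ is on $h_{\ell-1}$ and $z_\ell$ is on $r_\ell$ for all $\ell$.
It is \emph{shifted} if $u_\ell$ is on $r_\ell$ and $z_\ell$ is on $h_\ell$ for all $\ell$.

\paragraph*{Selectors}
For every variable $v$ create new private machines $g_1,\dotsc,g_{q-1}$ and jobs $c_1,\dotsc,c_q$ of size $0$ with
\begin{equation*}
  \Gamma(c_a)=\{g_{a-1},\,g_a,\,h(v,a)\},
\end{equation*}
where $g_0$ and $g_q$ are left out.

\medskip
Every job has at most three machines, and at most two if $q=2$. If there are $R$ tests, the number of jobs and machines is
$O(q|V|+bR)$.

\begin{lemma}\label{lem:gadget}
  If all weights are at most $w$, then the scheduling instance has a schedule and satisfies
  $\val\le\OPT\le\max\{\val,w\}$.
\end{lemma}
\begin{proof}
Let $f$ be an optimal assignment. For each variable $v$, place $c_{f(v)}$ on $h(v,f(v))$. Place $c_a$ on $g_a$ for
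$a<f(v)$ and on $g_{a-1}$ for $a>f(v)$. Shift the chain of $(v,f(v))$ and leave the other chains of $v$ at rest.
A shifted chain does not use its entrance, so every private machine holds at most one job and has load at most $w$.
A machine $r$ holds exactly one job for each literal in $r$. These literals are from different classes, so the jobs are
from different bags. The job for $(v,a)$ has size $w_r$ if $f(v)=a$ and size $0$ otherwise.
Hence we have a schedule in which the load of machine $r$ equals the load of test $r$.

Conversely, consider any schedule and a variable $v$. The $q$ jobs $c_1,\dotsc,c_q$ are in one bag, so they do not all
fit on $g_1,\dotsc,g_{q-1}$. Choose $a$ such that $c_a$ is on $h(v,a)$, and set $f(v)=a$.
We claim that the chain of $(v,a)$ is shifted. Suppose that $h_{\ell-1}$ holds a job other than $u_\ell$ from the bag of
$u_\ell$, as is the case for $\ell=1$. Then $u_\ell$ must be on $r_\ell$. This forces $z_\ell$ onto $h_\ell$, and the
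supposition holds for $\ell+1$. The claim follows by induction.
Consequently, the load of each machine $r$ is at least the load of test $r$ under $f$, and the makespan is at least $\val$.
\end{proof}

\subsection{Three machines per job}
A \emph{label cover instance} is a bipartite graph $(U,W,E)$ together with integers $q,q'$ and a map
$\pi_e:[q]\to[q']$ for every edge $e$. Labelings $F:U\to[q]$ and $G:W\to[q']$ \emph{satisfy} the edge $e=(u,w)$ if
$\pi_e(F(u))=G(w)$. We use the following standard consequence of the PCP theorem~\cite{ALMSS,AS} and of the parallel
repetition theorem~\cite{Raz}. It results from repeating the clause--variable game of Feige's 3SAT-5~\cite{Feige}.

\begin{lemma}[\cite{ALMSS,AS,Feige,Raz}]\label{lem:lc}
  There is a constant $\gamma>0$ with the following property. Given a 3-CNF formula $\varphi$ of size $N\ge2$ and an integer
  $t\ge1$, one can compute in deterministic time $N^{O(t)}$ a label cover instance with $q=7^t$ and $q'=2^t$, in which
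  every vertex of $W$ has degree $5^t$, such that the following holds.
  \begin{enumerate}
    \item If $\varphi$ is satisfiable, then some labelings satisfy all edges.
    \item Otherwise, any labelings satisfy at most a $2^{-\gamma t}$ fraction of the edges.
  \end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:gap}
  Given a 3-CNF formula $\varphi$ of size $N\ge2$ and an integer $b\ge2$, one can compute in deterministic time
  $(N2^b)^{O(\log b)}$ an instance of \textsc{Restricted Assignment} with $b$ bags, sizes in $\{0,1\}$, and at most three
  machines per job, such that $\OPT\le1$ if $\varphi$ is satisfiable and $\OPT\ge b$ otherwise.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:lc} with $t=\lceil2\log(b)/\gamma\rceil$, so that $2^{-\gamma t}\le1/b^2$.
We define a selection instance with domain $[q]$. The class $V_k$ consists of one copy $u^k$ of each vertex $u\in U$.
Take any vertex $w\in W$, any sequence of edges $e_1=(u_1,w),\dotsc,e_b=(u_b,w)$, not necessarily distinct, and any
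labels $a_1,\dotsc,a_b\in[q]$ such that
\begin{equation}\label{eq:distinct}
  \pi_{e_1}(a_1),\dotsc,\pi_{e_b}(a_b)\quad\text{are pairwise distinct.}
\end{equation}
For every such choice we create the test $\{(u_1^1,a_1),\dotsc,(u_b^b,a_b)\}$ with weight $1$.
It contains one literal from each class. There are at most $|W|\cdot35^{tb}$ tests, and $t=O(\log b)$.
The selection instance and its scheduling instance can thus be built in the stated time.
By Lemma~\ref{lem:gadget}, it remains to show that $\val\le1$ if $\varphi$ is satisfiable and $\val\ge b$ otherwise.

Let $\varphi$ be satisfiable, and let $F$ and $G$ satisfy all edges. Set $f(u^k)=F(u)$ for all $u$ and $k$.
Consider a test as above. If $f(u_k^k)=a_k$, then $\pi_{e_k}(a_k)=G(w)$. By \eqref{eq:distinct} this happens for at most one
$k$, so the test has load at most $1$.

Now let $\varphi$ be unsatisfiable, and let $f$ be any assignment. Define labelings $F_1,\dotsc,F_b$ of $U$ by
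$F_k(u)=f(u^k)$. Choose $w\in W$ uniformly at random, and then choose edges $e_k=(u_k,w)$, $k\in[b]$, independently and
uniformly among the edges at $w$. Let $X_k=\pi_{e_k}(F_k(u_k))$.
Fix $k\neq\ell$, and for every vertex of $W$ let $G$ give a most likely value of $X_k$ conditioned on that vertex being chosen.
Given $w$, the variables $X_k$ and $X_\ell$ are independent. Therefore
\begin{equation*}
  \Pr[X_k=X_\ell\mid w]=\sum_{c\in[q']}\Pr[X_k=c\mid w]\cdot\Pr[X_\ell=c\mid w]\le\Pr[X_k=G(w)\mid w].
\end{equation*}
All vertices of $W$ have the same degree, so $e_k$ is uniformly distributed in $E$. The average of the right-hand side over $w$
is thus the fraction of edges satisfied by $F_k$ and $G$, which is at most $1/b^2$.
By a union bound, two of $X_1,\dotsc,X_b$ coincide with probability at most $\binom b2/b^2<1$.
Hence there is an outcome in which the labels $a_k=F_k(u_k)$ satisfy \eqref{eq:distinct}.
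The corresponding test has load $b$ under $f$.
\end{proof}

An algorithm with ratio less than $b$ distinguishes the two cases of Lemma~\ref{lem:gap}.
For fixed $b$ the reduction takes polynomial time, and together with Theorem~\ref{th:simple} we obtain the exact threshold.

\begin{theorem}\label{th:fixed}
  Let $b\ge2$ be fixed. Unless $\mathrm P=\mathrm{NP}$, the best polynomial time approximation ratio for
  \textsc{Scheduling with Bag Constraints} with $b$ bags is exactly $b$. The lower bound holds for
  \textsc{Restricted Assignment} with at most three machines per job.
\end{theorem}

For an unbounded number of bags, apply Lemma~\ref{lem:gap} with $b=\lceil\log N\rceil$, where $N\ge4$.
The reduction takes time $N^{O(\log\log N)}$ and produces an instance with $n\le2^{Cb\log b}$ for an absolute constant $C\ge2$.
By adding idle machines we may assume that $n\ge16$. In this range $\log n/\log\log n$ is increasing, and so
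\begin{equation*}
  \frac{\log n}{\log\log n}\le\frac{Cb\log b}{\log(Cb\log b)}\le Cb.
\end{equation*}
A polynomial time algorithm with ratio $\log n/(2C\log\log n)$ would therefore decide whether $\varphi$ is satisfiable in time
$N^{O(\log\log N)}$.

\begin{theorem}\label{th:log}
  Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$, the best polynomial time approximation ratio for
  \textsc{Scheduling with Bag Constraints} is $\Theta(\log n/\log\log n)$. The lower bound holds for
  \textsc{Restricted Assignment} with at most three machines per job.
\end{theorem}

The same proofs rule out quasi-polynomial time algorithms with better ratios, unless
$\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}(n)})$.
Jobs of size $0$ are not essential either. We can multiply all positive sizes by a large integer $K$ and replace the size $0$
by $1$. Since a machine holds at most $b$ jobs, the gap of Lemma~\ref{lem:gap} becomes $K+b$ versus $Kb$, and this
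ratio tends to $b$ as $K$ grows.

\subsection{Two machines per job}
For $q=2$ our reduction produces instances of \textsc{Graph Balancing}. We combine it with a theorem of
Austrin, Guruswami, and H{\aa}stad.

\begin{lemma}[\cite{AGH}]\label{lem:agh}
  Let $g\ge1$ be fixed. Given a CNF formula with exactly $2g+1$ literals in every clause, it is NP-hard to distinguish the case that
  some assignment makes at least $g$ literals of every clause true from the case that the formula is unsatisfiable.
\end{lemma}

\begin{lemma}\label{lem:graphgap}
  Let $g\ge1$ be fixed. For \textsc{Graph Balancing} with $b=2g+1$ bags, it is NP-hard to distinguish $\OPT\le g+1$ from
  $\OPT\ge2g+1$.
\end{lemma}
\begin{proof}
Given a formula as in Lemma~\ref{lem:agh}, we define a selection instance whose domain consists of the two truth values.
For every $k\in[b]$, the class $V_k$ contains a copy $v^k$ of each variable $v$ of the formula. There are two kinds of tests.
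\begin{itemize}
  \item For every variable $v$, every $k\in\{2,\dotsc,b\}$, and both truth values $a$, the \emph{consistency test}
    $\{(v^1,a),(v^k,\neg a)\}$ has weight $g+1$.
  \item Consider a clause whose $k$-th literal has the variable $v_k$ and is false when $v_k=a_k$. The \emph{clause test}
    $\{(v_1^1,a_1),\dotsc,(v_b^b,a_b)\}$ has weight $1$.
\end{itemize}
Suppose that some assignment makes at least $g$ literals of every clause true, and use it in all classes.
Each consistency test then has load $g+1$, and each clause test has load at most $b-g=g+1$.

Suppose instead that the formula is unsatisfiable, and let $f$ be any assignment. If $f(v^1)\neq f(v^k)$ for some $v$ and $k$, then a
consistency test has load $2g+2$. Otherwise all classes carry the same truth assignment. It falsifies some clause, and the test of
this clause has load $2g+1$. Lemma~\ref{lem:gadget} with $w=g+1$ completes the proof.
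\end{proof}

The gap in Lemma~\ref{lem:graphgap} is $2-1/(g+1)$, which approaches the ratio of Theorem~\ref{th:simple} as $g$ grows.

\begin{theorem}\label{th:graph}
  \textsc{Graph Balancing} with bag constraints has a polynomial time $2$-approximation. For every $\epsilon>0$, it is NP-hard to
  approximate within $2-\epsilon$, even with $O(1/\epsilon)$ bags.
\end{theorem}

\end{document}
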